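\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\tilde O}
\newcommand{\Omt}{\tilde\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{On the Cost of Finding Shortest Paths in Scale-Free Random Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Shortest Paths in Scale-Free Random Graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Shortest paths}
\keywords{shortest paths, bidirectional search, sublinear algorithms,
  geometric inhomogeneous random graphs, hyperbolic random graphs}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
  We consider the problem of finding a shortest path between two given
  vertices, without preprocessing, in random graphs with power-law
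  exponent $\tau\in(2,3)$.  Our setting includes \emph{Chung--Lu
  graphs}, \emph{geometric inhomogeneous random graphs} (GIRGs), and
  \emph{hyperbolic random graphs} (HRGs).  Several sublinear upper
  bounds are known for bidirectional search in these models, but the
  complexity of the problem has remained open.

  We give an exact algorithm that handles every pair of vertices in
  expected time $\Ot(n^{(\tau-2)/(\tau-1)})$, using adjacency lists and
  adjacency tests.  This is polynomially below $\sqrt n$, and we prove
  that it is optimal up to polylogarithmic factors among algorithms
  that are correct on all graphs.  Without adjacency tests, the optimal
  exponent is $1/2$ for a random pair and $1/(\tau-1)$ for the hardest
  pair.  The latter is attained by ordinary bidirectional search, which
  closes the gap in its analysis on HRGs.
\end{abstract}

\section{Introduction}

Scale-free random graphs are obtained by giving each vertex a weight
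from a power law with exponent $\tau\in(2,3)$ and drawing edges such
that degrees are roughly proportional to weights.  In \emph{Chung--Lu
graphs}~\cite{cl}, the weights alone determine the edge probabilities.
In \emph{hyperbolic random graphs} (HRGs)~\cite{kpk} and
\emph{geometric inhomogeneous random graphs} (GIRGs)~\cite{bkl-girg},
the vertices also have hidden positions, which creates clustering.
Since running times measured on such graphs often resemble those on
real networks~\cite{bf}, the models are used to explain why certain
algorithms are much faster than their worst-case bounds suggest.

A prominent example is the search for a shortest path between two
vertices $s$ and $t$.  The standard method is the \emph{balanced
bidirectional breadth-first search} (BFS), which grows one ball around
$s$ and one around $t$ and always extends the cheaper one.  On
scale-free networks it tends to see only a small part of the input.
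This raises two questions.  How fast is this search, and how fast can
any algorithm be?

For models without geometry, Borassi and Natale~\cite{bn} bounded the
running time of the search by $n^{(4-\tau)/2+o(1)}$.  For threshold
HRGs with maximum degree $\Delta$, Bl\"asius et al.~\cite{bff} proved
the bound $\Ot(n^{2(\tau-2)/(\tau-1)}+n^{1/(\tau-1)}+\Delta)$ for all
pairs.  Its first term dominates for $\tau>5/2$ and approaches $n$ as
$\tau\to3$.  Whether this term is necessary was left open.  Cerf et
al.~\cite{cerf} balanced the two sides more finely.  For a random
pair, they find a shortest path in time $n^{1/2+o(1)}$, and a path
that may be one edge too long in time $n^{(\tau-2)/(\tau-1)+o(1)}$.
They prove this for Chung--Lu graphs and discuss the extension to
GIRGs.  They also remark, omitting the details, that \emph{adjacency
tests} (asking whether two given vertices are adjacent) allow an exact
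answer in time $n^{\tau-2+o(1)}$.

Further work concerns approximate paths after sublinear
preprocessing~\cite{basu}, and Mao~\cite{mao} recently announced an
$o(\sqrt n)$-time algorithm for power-law graphs (we have not been
able to consult its precise guarantees).  Lower bounds are known for
homogeneous random graphs~\cite{agjl}, and bidirectional search is
instance-optimal on multigraphs with positive edge weights~\cite{hhr}.
In unweighted graphs the latter holds only up to a factor of order
$\Delta$, which in our setting is as large as the running time itself.

In this paper, we answer both questions for a class of models that
contains Chung--Lu graphs, GIRGs of any dimension, and HRGs, the
latter two at every temperature in $[0,1)$.  First, balanced
bidirectional BFS takes time $\Ot(n^{1/(\tau-1)}+\Delta)$ for all
pairs (Theorem~\ref{thm:bfs}), so the additional term in~\cite{bff}
can be dropped.  Secondly, we give an algorithm with adjacency tests
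that finds an exact shortest path for every pair in expected time
$\Ot(n^{(\tau-2)/(\tau-1)})$ (Theorem~\ref{thm:main}).  This exponent
is smaller than both $1/2$ and $\tau-2$ for all $\tau\in(2,3)$.  The
algorithm needs no knowledge of the weights, the positions, or $\tau$,
and it is correct on every graph.

We complement this with matching lower bounds for randomized
algorithms that are correct on every graph
(Theorems~\ref{thm:lower-worst} and~\ref{thm:lower-random}).  The
exponent $(\tau-2)/(\tau-1)$ cannot be improved, even for a random
pair.  Without adjacency tests, bidirectional BFS is optimal for the
hardest pair, while the optimal exponent for a random pair is $1/2$.
We show that this last exponent is attained in the whole class of
models (Theorem~\ref{thm:sqrt}).

All upper bounds rest on one structural fact: until a ball reaches the
largest hubs, its heaviest vertex carries a $1/\log^{O(1)}n$ fraction
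of its total weight.  For typical vertices in models without geometry,
this kind of behavior is familiar~\cite{hhz,cerf}.  We prove it for
all balls at once, without knowing how the geometry makes
neighborhoods overlap.

We introduce the models in Section~\ref{sec:prelim} and study their
balls in Section~\ref{sec:balls}.  The algorithms follow in
Section~\ref{sec:algorithms} and the lower bounds in
Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelim}

\subparagraph{Notation.}
We fix $\tau\in(2,3)$, assume that $n$ is sufficiently large, and set
\[
  \gamma=\tau-2,\qquad Q=n^{\gamma/(1+\gamma)},\qquad
  H=n^{1/(1+\gamma)},\qquad L=\log n,\qquad \ell=\lceil L^2\rceil .
\]
Note that $QH=n$, $H^\gamma=Q$, and $Q^{1+\gamma}=n^\gamma$.  The
letters $c$ and $C$ denote positive constants that depend only on the
model and may change between occurrences.  The symbols $\Ot$ and
$\Omt$ hide factors $L^{O(1)}$.  An event holds \emph{with high
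probability} if it has probability $1-O(1/n)$, and
\emph{asymptotically almost surely} if it has probability $1-o(1)$.
We omit rounding where it affects only constant factors.  By $\dist$
we denote the graph distance.  The \emph{volume} $\vol(A)$ of a vertex
set $A$ is the sum of its degrees.

\subparagraph{Scale-Free Random Graphs.}
We use a variant of the framework of Bringmann, Keusch, and
Lengler~\cite{bkl-avg}.  Each of the $n$ vertices $v$ draws a
\emph{position} $x_v$ from some probability space and a \emph{weight}
$w_v\ge1$ distributed like a random variable $W$, all independently.
We call $y_v=(x_v,w_v)$ the \emph{type} of $v$.  Given the types, each
edge $uv$ is present in $G$ independently with probability
$p(y_u,y_v)$, where $p$ is symmetric and measurable.  All these
objects may depend on $n$.  For some constant $\kappa\ge2$, we require
the following, uniformly in all arguments.
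\begin{description}
\item[(W)] $\Pr[W\ge w]\le Cw^{-1-\gamma}$ for $w\ge1$, and
  $\Pr[W\ge w]\ge cw^{-1-\gamma}$ for $1\le w\le n/\kappa$.
\item[(P1)] For fixed $x,w,w'$ and a random position $x'$,
  $\E_{x'}[p((x,w),(x',w'))]=\Theta(\min\{1,ww'/n\})$.
\item[(P2)] $p((x,w),y)\le C\,p((x,w'),y)$ whenever $w'\ge\kappa w$.
\item[(P3)] $p((x,w),(x',w'))\ge c$ whenever $ww'\ge\kappa n$.
\end{description}
The conditions remain true when $\kappa$ is increased.  Choosing it
large enough, (W) gives
\begin{equation}
  \label{eq:moments}
  \begin{gathered}
  \Pr[\theta\le W<\kappa\theta]=\Theta(\theta^{-1-\gamma})
  \quad\text{for }1\le\theta\le n/\kappa,\\
  \E[W\mathbf 1_{W\ge\theta}]\le C\theta^{-\gamma}\quad\text{and}\quad
  \E[W^2\mathbf 1_{W\le\theta}]\le C\theta^{1-\gamma}
  \quad\text{for }\theta\ge1 .
  \end{gathered}
\end{equation}
In Appendix~\ref{sec:examples}, we verify the conditions for Chung--Lu
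graphs, GIRGs, and HRGs.  Variants with a Poisson number of vertices
are covered by conditioning on this number.

\subparagraph{Access to the Graph.}
An algorithm receives $n$ and two distinct vertices $s$ and $t$.  At
unit cost, it may query the degree of a vertex or the $i$th entry of
its adjacency list.  Unless stated otherwise, it may also perform
adjacency tests.  Such a test takes logarithmic time when the lists
are stored as sorted arrays, so our upper bounds apply to this common
representation.  We call an algorithm \emph{correct} if, for every
graph, every order of the lists, and every pair, it determines
$\dist(s,t)$ with probability at least $2/3$.  Our lower bounds hold
for all correct algorithms.  Our own algorithms never err and also
return a shortest path if one exists.

\subparagraph{Weights and Neighborhoods.}
We need the following standard estimates.

\begin{lemma}
  \label{lem:basic}
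  With high probability, the following holds for all vertices $u\ne v$.
  \begin{description}
  \item[(a)] $\deg(v)\le C(w_v+L)$.
  \item[(b)] For every integer $1\le\theta\le n/\kappa$, the vertex $v$
    has at least $c\min\{w_v,n/\theta\}\theta^{-\gamma}-CL$ neighbors
    with weight in $[\theta,\kappa\theta)$.  In particular,
    $\deg(v)\ge c\min\{w_v,n\}-CL$.
  \item[(c)] The vertices $u$ and $v$ have at least
    $cw^{1+\gamma}n^{-\gamma}-CL$ common neighbors, where
    $w=\min\{w_u,w_v,n\}$.  In particular, they have one if $w\ge QL$.
  \item[(d)] There is an edge between any two disjoint sets $U,U'$ of
    $\ell$ vertices each for which $w_aw_{a'}\ge\kappa n$ holds for all
    $a\in U$ and $a'\in U'$.
  \end{description}
\end{lemma}
\begin{proof}
  Given the type of $v$ (and of $u$ in (c)), the counts in (a)--(c) are
  binomial.  By a Chernoff bound, a binomial variable with mean $m$
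  lies in $[m/2-4L,\,2m+4L]$ with probability at least $1-2n^{-4}$.  As
  there are $O(n^2)$ counts, it suffices to bound their means.  For (a)
  and (b), the bounds follow from (P1) and~\eqref{eq:moments}.  Claim
  (c) is trivial for $w<\kappa^2$.  Otherwise, a third vertex has
  weight at least $\kappa n/w$ with probability at least
  $c(w/n)^{1+\gamma}$, and by (P3) it is then adjacent to both $u$ and
  $v$ with probability at least $c$.  Finally, given all types, (d)
  fails with probability at most
  $n^{2\ell}(1-c)^{\ell^2}=n^{-\omega(1)}$ by (P3).
\end{proof}

\section{The Weights in a Ball}
\label{sec:balls}

For a vertex $s$, let $B_k=B_k(s)$ be the set of vertices at distance
at most $k$ from $s$.  We write $X_k$ for the total weight of $B_k$,
$M_k$ for its maximum weight, and $N_k(\theta)$ for the number of its
vertices with weight at least $\theta$.  The \emph{inner weight} of
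$B_k$ is $X_{k-1}$, where $X_{-1}=1$.

Our goal is to bound the ratio $X_k/M_k$.  For this we estimate
$N_k(\theta)$ in two ways.  The first ignores all overlaps between
neighborhoods and uses only the inner weight.  On its own, it would
lose a logarithmic factor with each BFS layer.  The second uses that no
vertex heavier than $M_k$ has a neighbor in $B_{k-1}$.  Hence the
region in which such a vertex would have been found is small, and by
(P2) so is the region for lighter vertices.  Combined, the two
estimates give a recursion for $X_k/M_k$ that contracts.

In Section~\ref{sec:reach}, we make the size of these regions precise
and relate it to $N_k(\theta)$.  The recursion follows in
Section~\ref{sec:dominate}.

\subsection{The Reach of a Ball}
\label{sec:reach}

Let $q_k(y)=1-\prod_{u\in B_k}(1-p(y,y_u))$ be the probability that an
additional vertex of type $y$ would have a neighbor in $B_k$, and let
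$q_{-1}=0$.  With the ball held fixed, define
\[
  \Lambda_k(w)=n\,\E_x[q_k(x,w)]\qquad\text{and}\qquad
  \mu_k(\theta)=\E_W[\Lambda_k(W)\mathbf 1_{W\ge\theta}].
\]
We call $\Lambda_k(w)$ the \emph{reach} of $B_k$ at weight $w$.  As
$q_k(y)$ lies between the maximum and the sum of the values
$p(y,y_u)$, condition (P1) and~\eqref{eq:moments} yield
\begin{equation}
  \label{eq:reach}
  c\min\{M_kw,n\}\le\Lambda_k(w)\le CX_kw\qquad\text{and}\qquad
  \mu_k(\theta)\le CX_k\theta^{-\gamma}.
\end{equation}
Moreover, $q_k(y)=\Theta(\min\{1,\sum_{u\in B_k}p(y,y_u)\})$, so (P2)
implies
\begin{equation}
  \label{eq:monotone}
  \Lambda_k(w)\le C\Lambda_k(w')\qquad\text{for }w'\ge\kappa w.
\end{equation}

\begin{lemma}
  \label{lem:count}
  With high probability, for all $s$, all $k\ge0$ with $X_k\le n/L$,
  and all integers $1\le\theta\le n$,
  \begin{equation}
    \label{eq:count}
    \mu_k(\theta)/4-4L\le N_{k+1}(\theta)\le4\mu_k(\theta)+5L .
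  \end{equation}
  Moreover, for fixed $s$, $\theta\ge1$, and $1\le Z\le n/L$, the
  probability that some ball around $s$ with inner weight at most $Z$
  contains a vertex of weight at least $\theta$ is
  $O(Z\theta^{-\gamma})$.
\end{lemma}
\begin{proof}
  Fix $s$ and $\theta$, and let $\nu$ be the distribution of a type.
  We reveal the sets $B_0,B_1,\dots$ one after another, together with
  the types of their vertices.  After $B_k$ is revealed, the only
  information about a vertex outside $B_k$ is that it has no neighbor
  in $B_{k-1}$.  Thus, these vertices have independent types with
  distribution proportional to $(1-q_{k-1})\nu$, and their edges to
  $B_k\setminus B_{k-1}$ are still undecided.  Independently, each of
  them joins $B_{k+1}$ and has weight at least $\theta$ with
  probability
  \[
    \pi_k=\frac{\int_{w\ge\theta}(q_k-q_{k-1})\,d\nu}{1-\int q_{k-1}\,d\nu}.
  \]
  Let $S_k=\sum_{i<k}(n-|B_i|)\pi_i$, and let $N'_k$ count the vertices
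  of $B_k\setminus\{s\}$ with weight at least $\theta$.  A binomial
  variable $J$ satisfies $\E[e^{\sigma J}]\le\exp((e^\sigma-1)\E[J])$.
  Hence, for $\sigma=\pm1$, the sequence
  $\exp(\sigma N'_k-(e^\sigma-1)S_k)$ is a non-negative supermartingale
  starting at~$1$.  By the maximal inequality, it ever exceeds $n^4$
  with probability at most $n^{-4}$.  With probability at least
  $1-2n^{-4}$, we therefore have
  \[
    S_k/2-4L\le N'_k\le2S_k+4L\qquad\text{for all }k.
  \]
  If $X_k\le n/L$, then all $i\le k$ satisfy $|B_i|\le n/2$ and
  $\int q_{i-1}\,d\nu\le CX_k/n\le1/2$.  The numerators of the $\pi_i$
  telescope, which gives $\mu_k(\theta)/2\le S_{k+1}\le2\mu_k(\theta)$.
  A union bound over $s$ and $\theta$ proves~\eqref{eq:count}.

  For the second claim, let $K$ be the first index with $X_K>Z$, or
  $K=n$ if there is none.  All balls in question are contained in
  $B_K$.  As $N'_k-S_k$ is a martingale, optional stopping
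  and~\eqref{eq:reach} give $\E[N'_K]=\E[S_K]\le CZ\theta^{-\gamma}$.
  By (W), the same bound holds for $\Pr[w_s\ge\theta]$.
\end{proof}

We call $G$ (together with its types) \emph{typical} if it satisfies
Lemma~\ref{lem:basic}(a)--(d) and~\eqref{eq:count}.  Thus, $G$ is
typical with high probability.

\begin{corollary}
  \label{cor:profile}
  In a typical graph, consider a ball with inner weight $Y\le n/L$ and
  let $1\le\theta\le n$.  The ball has $\Ot(Y\theta^{-\gamma}+1)$
  vertices of weight at least $\theta$, and its other vertices have
  volume $\Ot(Y\theta^{1-\gamma}+\theta)$.
\end{corollary}
\begin{proof}
  The first claim is trivial for radius $0$ and otherwise follows
  from~\eqref{eq:reach} and~\eqref{eq:count}.  By
  Lemma~\ref{lem:basic}(a), the vertices with weight in
  $[2^i,2^{i+1})$ thus have volume $\Ot(Y2^{i(1-\gamma)}+2^i)$.
  Summing over $2^i<\theta$ gives the second claim.
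\end{proof}

\subsection{The Heaviest Vertex Dominates}
\label{sec:dominate}

From now on, let $\rho=L^{2/(1-\gamma)}$.

\begin{lemma}
  \label{lem:dominate}
  In a typical graph, every ball $B_k(s)$ with $M_k\le H/L$ satisfies
  $X_k\le\rho M_k$ and, if $k\ge1$, also $M_{k-1}\le CLM_k^\gamma$.  In
  particular, every ball satisfies $M_k\ge\min\{X_k/\rho,\,H/L\}$.
\end{lemma}
\begin{proof}
  We use induction on $k$; no constant below depends on $k$.  For $k=0$
  we have $X_0=M_0$.  Let $k\ge1$ and $M=M_k\le H/L$.  By induction,
  $X_{k-1}\le\rho M_{k-1}\le n/L$, so~\eqref{eq:count} applies to
  $N_k$.

  We first bound the reach of $B_{k-1}$.  Let
  $\theta_0=\lfloor M\rfloor+1\le2M$.  Since $N_k(\theta_0)=0$, we get
  $\mu_{k-1}(\theta_0)\le16L$.  For $w\le\theta_0$,
  Equation~\eqref{eq:monotone} gives
  $\Lambda_{k-1}(w)\Pr[W\ge\kappa\theta_0]\le C\mu_{k-1}(\theta_0)$.
  With (W), we obtain
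  \begin{equation}
    \label{eq:void}
    \Lambda_{k-1}(w)\le CLM^{1+\gamma}\qquad\text{for all }w\le\theta_0.
  \end{equation}
  The right-hand side is at most $CnL^{-\gamma}=o(n)$.  Comparing it
  with the lower bound in~\eqref{eq:reach} for $w=M$, we see that the
  minimum there is not attained by $n$.  Thus
  $M_{k-1}\le CLM^\gamma$, as claimed, and hence
  $X_{k-1}\le C\rho LM^\gamma$.

  Now let $\theta\le M$ be a power of two and let $r=M/\theta\ge1$.
  From~\eqref{eq:reach} we get $\mu_{k-1}(\theta)\le C\rho Lr^\gamma$.
  From~\eqref{eq:void} we get
  \[
    \mu_{k-1}(\theta)\le CLM^{1+\gamma}\Pr[W\ge\theta]+\mu_{k-1}(\theta_0)
    \le CLr^{1+\gamma}.
  \]
  By~\eqref{eq:count}, it follows that
  $N_k(\theta)\le CLr^\gamma\min\{\rho,r\}$.  Summing over all powers
  of two $\theta\le M$ yields
  \[
    X_k\le\sum_\theta2\theta N_k(\theta)
    \le CLM\Bigl(\sum_{r\le\rho}r^\gamma+\sum_{r>\rho}\rho r^{\gamma-1}\Bigr)
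    \le CL\rho^\gamma M,
  \]
  as both sums are geometric.  Since $\rho^{1-\gamma}=L^2$, this is at
  most $\rho M$.
\end{proof}

The lemma also gives a short proof of the known polylogarithmic
diameter bound~\cite{bkl-avg}, which we include because our assumptions
differ slightly.

\begin{corollary}
  \label{cor:diameter}
  Every component of a typical graph has diameter $\Ot(1)$.
\end{corollary}
\begin{proof}
  Suppose that $B_k\ne B_{k-1}$ and $M_k\le H/L$.  If $M_k<2M_{k-1}$,
  Lemma~\ref{lem:dominate} gives $M_k^{1-\gamma}\le CL$.  Then
  $M_k\le\rho$ and $k<|B_k|\le X_k\le\rho^2$.  So from radius $\rho^2$
  on, the maximum weight doubles in each such step.  Thus, after
  $\Ot(1)$ steps, every ball is a whole component or contains a vertex
  of weight above $H/L\ge QL$.  Any two such vertices have a common
  neighbor by Lemma~\ref{lem:basic}(c).
\end{proof}

\section{Finding Shortest Paths}
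\label{sec:algorithms}

All our algorithms grow balls $B_k(s)$ and $B_j(t)$.  By
Lemma~\ref{lem:dominate}, a ball whose volume exceeds $Q$ by a suitable
polylogarithmic factor contains a vertex of weight at least $QL$.  Two
such vertices have a common neighbor.  Thus, two disjoint balls of this
volume leave only the possibilities $\dist(s,t)=k+j+1$ and
$\dist(s,t)=k+j+2$.  The expensive part of an exact algorithm is to
tell these apart, i.e., to decide whether there is an edge between the
balls.

Bidirectional BFS does so by expanding entire layers
(Section~\ref{sec:bfs}).  In Section~\ref{sec:fast}, we show that
adjacency tests reduce the cost of this decision to $\Ot(Q)$.
Section~\ref{sec:sqrt} treats random pairs when such tests are not
available.

\subsection{Bidirectional Search Pays Only for the Largest Hubs}
\label{sec:bfs}

Balanced bidirectional BFS starts with $k=j=0$.  In each step, it
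compares the volumes of the outermost layers of $B_k(s)$ and $B_j(t)$
and expands the layer with the smaller one.  This volume is the cost of
the step.  It stops when the balls intersect or a layer is empty.

\begin{theorem}
  \label{thm:bfs}
  With high probability, balanced bidirectional BFS takes time
  $\Ot(n^{1/(\tau-1)}+\Delta)$ for every pair of vertices, where
  $\Delta$ is the maximum degree.
\end{theorem}
\begin{proof}
  Let $G$ be typical.  By Corollary~\ref{cor:diameter} there are
  $\Ot(1)$ steps, so it suffices to bound the cost of each.  If the
  component of $s$ or of $t$ has no vertex of weight at least $QL$,
  then it has volume $\Ot(Q)$ by Lemmas~\ref{lem:dominate}
  and~\ref{lem:basic}(a), and this bounds the cost of every step.

  Otherwise, let $k^*$ and $j^*$ be minimal such that $B_{k^*}(s)$ and
  $B_{j^*}(t)$ contain a vertex of weight at least $QL$.  By
  Lemma~\ref{lem:dominate}, both balls have inner weight at most
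  $\rho QL$.  Corollary~\ref{cor:profile} with $\theta=H$ shows that
  each consists of $\Ot(1)$ vertices of weight at least $H$ and a rest
  of volume $\Ot(QH^{1-\gamma}+H)=\Ot(H)$.  Hence both have volume
  $\Ot(H+\Delta)$.  By Lemma~\ref{lem:basic}(c), $B_{k^*+1}(s)$ and
  $B_{j^*+1}(t)$ intersect.  Therefore, $k\le k^*$ or $j\le j^*$ holds
  at the start of each step, and the cheaper layer has volume
  $\Ot(H+\Delta)$.
\end{proof}

By (W) and Lemma~\ref{lem:basic}(a), we have $\Delta=O(HL)$
asymptotically almost surely.  For HRGs, where $\tau=2\alpha+1$, the
bound thus becomes $\Ot(n^{1/(2\alpha)})$.

\subsection{An Optimal Algorithm}
\label{sec:fast}

The algorithm runs in rounds with budgets $b=1,2,4,\dots$, and each
round consists of the following steps.  Step~3 treats vertices of high
and low degree differently, a device known from triangle
detection~\cite{ayz}.
\begin{enumerate}
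\item \emph{Grow.}  Run a BFS from $s$, expanding the outermost layer
  as long as the current ball has volume at most $b$.  This either
  exhausts the component or ends with a ball of volume greater than
  $b$.  Call the result $A_s=B_k(s)$, and compute $A_t=B_j(t)$ in the
  same way.  If the balls intersect, return the path through a common
  vertex $v$ that minimizes $\dist(s,v)+\dist(v,t)$.  If they do not
  and a component was exhausted, report that no path exists.  Otherwise,
  sort both balls by decreasing degree.
\item \emph{Test the top.}  Test each of the first $\ell$ vertices of
  $A_s$ for adjacency with each of the first $\ell$ vertices of $A_t$.
\item \emph{Split.}  For powers of two $i_s,i_t\le2n$, call the first
  $i_s$ vertices of $A_s$ and the first $i_t$ vertices of $A_t$
  \emph{high}, and the remaining vertices of the balls \emph{low}.
  Choose $i_s$ and $i_t$ to minimize $i_si_t$ plus the volume of the
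  low vertices.  Test all pairs of high vertices from different balls,
  and read the lists of all low vertices.
\item \emph{Sample.}  Take the first vertices of $A_s$ and $A_t$.
  Repeat $b$ times: draw a uniformly random neighbor of the one with
  smaller degree and test it for adjacency with the other.
\end{enumerate}
If a ball has fewer vertices than requested, we take all of them.  As
soon as Step~2 or~3 finds an edge between the balls, or Step~4 finds a
common neighbor, we extend it along the two BFS trees and return the
resulting path.

\begin{lemma}
  \label{lem:correct}
  On every graph, the algorithm stops in polynomial time, and it
  returns a shortest path if there is one.
\end{lemma}
\begin{proof}
  If the balls intersect, then $\dist(s,t)\le k+j$, and every shortest
  path has a vertex in both balls.  If they are disjoint, then
  $\dist(s,t)\ge k+j+1$, and any edge between them gives a path of at
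  most this length.  Step~3 finds such an edge if there is one, since
  either both of its endpoints are high or one is low.  So in Step~4 we
  have $\dist(s,t)\ge k+j+2$, and a common neighbor gives a path of at
  most this length.  Once $b\ge n^2$, Step~1 returns the answer.
\end{proof}

The next lemma is the core of the analysis.  If the product of the two
inner weights is noticeably larger than $n^\gamma$, then Step~2 finds an
edge.  Otherwise, Step~3 is cheap.  We set $P=\rho L^3$.

\begin{lemma}
  \label{lem:round}
  In a typical graph, every round with $b\le2PQ$ takes time $\Ot(Q)$.
\end{lemma}
\begin{proof}
  Step~1 reads at most $b$ list entries on each side, so each ball has
  at most $b+1$ vertices.  Hence Steps~1, 2, and~4, as well as the
  choice of $i_s$ and $i_t$, take time $\Ot(b)$.  It remains to show
  that, if Step~3 is reached, some choice of $i_s$ and $i_t$ has cost
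  $\Ot(Q)$.

  Let $Y_s$ be the inner weight of $A_s$ and let $Z_s=\min\{Y_s,Q\}$.
  The expanded vertices have volume at most $b$, so each of them has
  weight at most $C(\deg(v)+L)$ by Lemma~\ref{lem:basic}(b).  Thus
  $Y_s=\Ot(Q)$, which implies $Y_s=\Ot(Z_s)$.  Here and below, the
  same definitions and statements apply to $t$.

  First suppose that $Z_sZ_t\ge P^2Ln^\gamma$.  Then
  $Z_s\ge n^\gamma/Q=Q^\gamma$.  In particular, $k\ge1$, and
  $\theta_s=(Z_s/P)^{1/\gamma}$ satisfies
  $n^{\Omega(1)}\le\theta_s\le H$.  By Lemma~\ref{lem:dominate},
  $B_{k-1}(s)$ contains a vertex of weight at least $Z_s/\rho$.  As
  $n/\theta_s\ge Q\ge Z_s/\rho$, Lemma~\ref{lem:basic}(b) shows that
  this vertex has at least
  \[
    c(Z_s/\rho)\theta_s^{-\gamma}-CL=cL^3-CL\ge\ell
  \]
  neighbors of weight at least $\theta_s$, all of which lie in $A_s$.
  By Lemma~\ref{lem:basic}(a) and~(b), the first $\ell$ vertices of
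  $A_s$ thus have degree, and hence weight, $\Omega(\theta_s)$.  Since
  $\theta_s\theta_t\ge L^{1/\gamma}n$, Step~2 finds an edge by
  Lemma~\ref{lem:basic}(d).  So Step~3 is not reached.

  Now suppose that $Z_sZ_t<P^2Ln^\gamma=\Ot(Q^{1+\gamma})$.  This time,
  let
  \[
    \theta_s=\min\bigl\{Q,\ (Q/Z_s)^{1/(1-\gamma)}\bigr\}\ge1 .
  \]
  Then $Y_s\theta_s^{1-\gamma}+\theta_s=\Ot(Q)$.  By
  Corollary~\ref{cor:profile}, $A_s$ has $\Ot(Q/\theta_s)$ vertices of
  weight at least $\theta_s$, and the others have volume $\Ot(Q)$.  Let
  $i_s\ge1$ be the smallest power of two that is at least the number
  of the former.  Removing the $i_s$ vertices of largest degree instead
  leaves no more volume, so the low vertices have volume $\Ot(Q)$.
  Moreover, $i_si_t=\Ot(Q^2/(\theta_s\theta_t))$.  If $\theta_s$ or
  $\theta_t$ equals $Q$, then $\theta_s\theta_t\ge Q$.  Otherwise,
  \[
    \theta_s\theta_t=\Bigl(\frac{Q^2}{Z_sZ_t}\Bigr)^{1/(1-\gamma)}
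    =\Omt\bigl((Q^{1-\gamma})^{1/(1-\gamma)}\bigr)=\Omt(Q).
  \]
  In both cases, $i_si_t=\Ot(Q)$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  With high probability, $G$ is such that, for every pair of vertices
  and every order of the adjacency lists, the algorithm finds a
  shortest path or reports that there is none in expected time
  $\Ot(n^{(\tau-2)/(\tau-1)})$.  The same bound holds with probability
  $1-n^{-\omega(1)}$ over the choices of the algorithm.
\end{theorem}
\begin{proof}
  Let $G$ be typical and consider the round with $PQ\le b<2PQ$.  By
  Lemma~\ref{lem:round}, all rounds up to this one take time $\Ot(Q)$
  together.  Suppose that it reaches Step~4.  Then both balls have
  volume greater than $\rho L^3Q$, and thus total weight
  $\Omega(\rho L^2Q)$ by Lemma~\ref{lem:basic}(a).  By
  Lemma~\ref{lem:dominate}, each contains a vertex of weight
  $\Omega(L^2Q)$.  By Lemma~\ref{lem:basic}(a) and~(b), their first
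  vertices $u$ and $v$ also have weight $\Omega(L^2Q)$.

  Let $w=\min\{w_u,w_v,n\}\ge QL$.  The smaller of the two degrees is
  $O(w)$, and there are $\Omega(w^{1+\gamma}n^{-\gamma})$ common
  neighbors by Lemma~\ref{lem:basic}(c).  So each sample succeeds with
  probability at least $c(w/n)^\gamma\ge cH^{-\gamma}=c/Q$.  All $b$
  samples fail with probability at most $e^{-cP}=n^{-\omega(1)}$.  By
  Lemma~\ref{lem:correct}, this event contributes $o(1)$ to the expected
  running time.
\end{proof}

\subsection{Random Pairs Without Adjacency Tests}
\label{sec:sqrt}

As observed by Cerf et al.~\cite{cerf} for Chung--Lu graphs, two large
balls are usually joined by an edge between vertices of degree about
$\sqrt n$.  To use this in our setting, we replace Steps~2--4 as
follows.  Go through the vertices of $A_s$ with degree at least
$\sqrt n L$ in order of increasing degree, and read their lists until an
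edge to $A_t$ is found or $b$ entries have been read.  The proof of
Lemma~\ref{lem:correct} still applies, and a round takes time $\Ot(b)$.

\begin{theorem}
  \label{thm:sqrt}
  For a uniformly random pair, this variant, which uses no adjacency
  tests, takes time $\Ot(\sqrt n)$ asymptotically almost surely.
\end{theorem}
\begin{proof}
  Let $\theta=\sqrt nL^2$, $Z=P\theta^\gamma$, and
  $\theta'=(ZL)^{1/\gamma}=\Ot(\sqrt n)$.  By Lemmas~\ref{lem:basic}
  and~\ref{lem:count}, with probability $1-O(1/L)$, the graph is
  typical and no ball around $s$ or $t$ with inner weight at most $Z$
  contains a vertex of weight at least $\theta'$.  By
  Corollary~\ref{cor:profile}, all these balls then have volume at most
  some $b_0=\Ot(\sqrt n)$.  We show that the first round with
  $b\ge\max\{b_0,\sqrt nL^5\}$ returns the answer.

  If Step~1 does not return, then both balls have inner weight greater
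  than $Z$.  By Lemma~\ref{lem:dominate}, a vertex of weight at least
  $L^3\theta^\gamma$ has been expanded on each side.  By
  Lemma~\ref{lem:basic}(b), each ball therefore contains $\ell$
  vertices with weight in $[\theta,\kappa\theta)$, and these have degree
  $\Theta(\theta)$.  Thus, the first $\ell$ lists in our order have
  total length $O(\ell\theta)\le b$ and belong to vertices of weight
  $\Omega(\sqrt nL)$.  By Lemma~\ref{lem:basic}(d), one of them
  contains a vertex of $A_t$.
\end{proof}

\section{Matching Lower Bounds}
\label{sec:lower}

A correct algorithm has to rule out shortcuts.  We show that this is
expensive when the balls around $s$ and $t$ both reach total weight
slightly below $\sqrt n$, which is the boundary between the two cases
of Lemma~\ref{lem:round}.  There is then no edge between the balls, but
each contains about $\sqrt Q$ vertices of degree about $\sqrt Q$.
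Reading their lists costs about $Q$, and so does testing all pairs.

Section~\ref{sec:switch} turns this into a lower bound for arbitrary
algorithms.  In Section~\ref{sec:growth} we show that such balls
occur, and in Section~\ref{sec:hard} we combine the two parts.

\subsection{Hiding a Shortcut}
\label{sec:switch}

We hide a shortcut by exchanging the endpoints of two edges, as in the
instance-optimality proof of Haeupler et al.~\cite{hhr}.  Call a vertex
\emph{$h$-rich} if it has more than $h$ neighbors of degree at most
$h/4$.

\begin{lemma}
  \label{lem:switch}
  Let $h\ge4$ and $m\ge1$ be integers.  Consider any graph in which
  $\dist(s,t)\ge2k+2$ and each of $B_k(s)$ and $B_k(t)$ contains $m$
  vertices that are $h$-rich.  On this input, with any order of the
  lists, every correct algorithm makes $\Omega(\min\{m,h\}^2)$ queries
  in expectation.  Without adjacency tests, it makes $\Omega(mh)$
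  queries in expectation.
\end{lemma}
\begin{proof}
  Fix $m$ rich vertices in each ball.  For each of them, fix a shortest
  path from the center of its ball, and fix $h$ neighbors of degree at
  most $h/4$ other than its predecessor on this path.  Choose one of
  the fixed vertices $u\in B_k(s)$ and one of its fixed neighbors $u'$
  uniformly at random.  Independently, choose $v\in B_k(t)$ and $v'$ in
  the same way.

  The two balls are disjoint and have no edge between them.  Thus $uv$
  is not an edge, $u'\ne v$, and $v'\ne u$.  With probability at least
  $1-(h/4+1)/h\ge1/2$, the vertex $v'$ is neither equal nor adjacent to
  $u'$.  In this case, replace the edges $uu'$ and $vv'$ by $uv$ and
  $u'v'$, overwriting the four list entries.  The result is a simple
  graph with the same degrees.  It still contains the fixed paths from
  $s$ to $u$ and from $t$ to $v$, so $s$ and $t$ now have distance at
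  most $2k+1$.

  Run the algorithm on both graphs with the same random bits.  The
  outputs differ with probability at least $1/3$.  For this to happen,
  the run on the original graph has to read an entry representing $uu'$
  or $vv'$, or to test one of the pairs $uu'$, $vv'$, $uv$, and $u'v'$.
  Overall, it makes such a query with probability at least $1/6$.  This
  run is independent of our random choices.  A fixed pair of vertices
  equals $\{u,u'\}$ with probability at most $2/(mh)$, and the same
  holds for $\{v,v'\}$.  For $\{u,v\}$ and $\{u',v'\}$, the
  probabilities are at most $1/m^2$ and $2/h^2$.  A union bound over the
  queries gives both claims.
\end{proof}

Rich vertices are easy to find in a typical graph.  Let
$L^2\le h\le\sqrt n$.  By Lemma~\ref{lem:basic}(b) with $\theta=1$, a
vertex of weight at least $hL$ has more than $h$ neighbors of weight
below $\kappa$.  These have degree $O(L)$, so the vertex is $h$-rich.
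Applying Lemma~\ref{lem:basic}(b) again with $\theta=hL$ gives the
following.

\begin{corollary}
  \label{cor:rich}
  Let $G$ be typical, $L^2\le h\le\sqrt n$, and $w\le n^{\gamma/2}$.  If
  $B_{k-1}(s)$ contains a vertex of weight at least $w$, then $B_k(s)$
  contains at least $cw(hL)^{-\gamma}-CL$ vertices that are $h$-rich.
\end{corollary}

\subsection{Balls That Narrowly Miss Each Other}
\label{sec:growth}

To keep the two balls apart, we use a standard truncated path count.

\begin{lemma}
  \label{lem:far}
  There is a constant $C_0\ge1$ with the following property.  Let
  $u_0,\dots,u_k\ge1$ and $z_i=u_0\prod_{j=1}^i(C_0u_j^{1-\gamma})$.
  For fixed vertices $s\ne t$, conditioned on any weights
  $w_s,w_t\le u_0$,
  \[
    \Pr[\dist(s,t)\le2k+1]\le
    2C_0\sum_{i=0}^{k-1}z_iu_{i+1}^{-\gamma}+C_0(k+1)^2z_k^2/n .
  \]
\end{lemma}
\begin{proof}
  Given all weights, a fixed path is present with probability at most
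  the product of $Cw_aw_{a'}/n$ over its edges $aa'$.  This follows from
  (P1) by integrating out the positions from one end.  Call a path that
  starts in $s$ and avoids $t$, or vice versa, \emph{tame} if its vertex
  after $j$ steps has weight at most $u_j$, for all $j$.

  An $s$--$t$ path of length at most $2k+1$ consists of a path from $s$
  and a path from $t$, each of length at most $k$, joined by an edge.
  If one of the two is not tame, then some tame path of length $i<k$
  continues to a vertex of weight greater than $u_{i+1}$.
  By~\eqref{eq:moments}, the expected number of such continuations from
  either side is at most
  \[
    u_0\prod_{j=1}^i\bigl(C\,\E[W^2\mathbf 1_{W\le u_j}]\bigr)\cdot
    C\,\E[W\mathbf 1_{W>u_{i+1}}]\le C_0z_iu_{i+1}^{-\gamma}.
  \]
  In the same way, the expected number of disjoint tame paths of
  lengths $i$ and $j$ from $s$ and $t$ whose ends are adjacent is at
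  most $C_0z_iz_j/n\le C_0z_k^2/n$.  Summing up proves the claim.
\end{proof}

For a random pair, we also have to reach the right weight from a vertex
of constant weight.  We follow a path through successive weight ranges
whose failure probabilities are summable.  This is the layer-path
argument of~\cite{bfkrz}, with the doubly exponential spacing of greedy
paths~\cite{bkl-avg}.

\begin{lemma}
  \label{lem:growth}
  For every $0<\eta\le1/10$ there is a $\delta>0$ such that, for fixed
  $s\ne t$, the following holds with probability at least $\delta$.  The
  graph is typical, and there is a $k\ge1$ such that
  $\dist(s,t)\ge2k+2$ and both $B_{k-1}(s)$ and $B_{k-1}(t)$ contain a
  vertex of weight at least $n^{\gamma(1/2-3\eta)}$.
\end{lemma}
\begin{proof}
  Let $a_0$ be a large constant, specified below.  Choose
  $k=\Theta(\log\log n)$ such that $a=\gamma^k(1/2-2\eta)L$ lies in
  $[a_0,a_0/\gamma)$.  We condition on $w_s,w_t\in[e^a,\kappa e^a)$.
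  By~\eqref{eq:moments}, the probability of this event is bounded below
  by a positive constant that depends only on $a_0$ and the model.

  We first define upper and lower weight thresholds.  With $z_i$ as in
  Lemma~\ref{lem:far} and a large constant $K\ge1$, let
  \[
    u_0=\kappa e^a,\quad u_{i+1}=(2^{i+5}C_0z_i)^{1/\gamma},\qquad
    l_0=e^a,\quad l_{i+1}=\Bigl(\frac{l_i}{K(i+1)}\Bigr)^{1/\gamma}.
  \]
  Then $\gamma\log z_{i+1}\le\log z_i+C(i+1)$ and
  $\gamma\log l_{i+1}=\log l_i-\log(K(i+1))$.  Multiplying by $\gamma^i$
  and summing, we find a constant $D$, independent of $a_0$, such that
  \[
    \gamma^i\log z_i\le a+D\qquad\text{and}\qquad
    a-D\le\gamma^i\log l_i\le a\qquad\text{for all }i.
  \]
  Take $a_0\ge D/\eta$ so large that
  $(a_0-D)/\gamma-a_0\ge\log\kappa$.  Then the ranges
  $I_i=[l_i,\kappa l_i)$ are increasing and disjoint.  Since
  $\gamma^{-k}D\le\eta L$, we also get $z_k\le n^{1/2-\eta}$ and
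  $n^{\gamma(1/2-3\eta)}\le l_{k-1}\le\sqrt n$.  By
  Lemma~\ref{lem:far}, we have $\dist(s,t)\le2k+1$ with probability at
  most $1/8+o(1)$.

  It remains to find the heavy vertices.  Reveal all weights.  By a
  Chernoff bound, with high probability each $I_i$ with $1\le i<k$
  contains the weights of at least $cnl_i^{-1-\gamma}=n^{\Omega(1)}$
  vertices.  Starting with $v_0=s$, let $v_{i+1}$ be the first neighbor
  of $v_i$ with weight in $I_{i+1}$, for $i=0,\dots,k-2$.  The positions
  of the candidates have not been examined in earlier steps.  So by
  (P1), they are adjacent to $v_i$ independently, each with probability
  at least $cl_il_{i+1}/n$.  The step thus fails with probability at
  most $\exp(-cl_il_{i+1}^{-\gamma})=e^{-cK(i+1)}$.  We choose $K$ such
  that these bounds sum to at most $1/8$.  The same argument applies to
  $t$.  By a union bound, all claims hold together with conditional
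  probability at least $5/8-o(1)$.
\end{proof}

\subsection{Hard Pairs Exist and Are Common}
\label{sec:hard}

The second part of the next theorem makes rigorous an observation
in~\cite{cerf} about pairs of hubs.

\begin{theorem}
  \label{thm:lower-worst}
  Asymptotically almost surely, $G$ has a pair on which every correct
  algorithm makes $\Omt(n^{(\tau-2)/(\tau-1)})$ queries in expectation,
  for any order of the lists.  It also has a pair on which every correct
  algorithm without adjacency tests makes $\Omt(n^{1/(\tau-1)})$ queries
  in expectation, when the lists are ordered uniformly at random.
\end{theorem}
\begin{proof}
  Let $w=n^{\gamma/2}/L^2$ and let $U$ be the set of vertices with
  weight in $[w,\kappa w)$.  With high probability,
  $|U|\ge\E[|U|]/2=n^{\Omega(1)}$.  Apply Lemma~\ref{lem:far} with
  $k=1$, $u_0=\kappa w$, and $u_1=(wL)^{1/\gamma}$.  Then
  $z_0u_1^{-\gamma}=O(1/L)$ and $z_1=O(u_1)=O(\sqrt n/L)$.  So the
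  expected number of pairs in $U$ at distance at most $3$ is
  $o(\E[|U|]^2)$.  By Markov's inequality, asymptotically almost surely
  some $s,t\in U$ have distance at least $4$.  For $h=\sqrt Q$,
  Corollary~\ref{cor:rich} provides
  $\Omt(n^{\gamma/2}Q^{-\gamma/2})=\Omt(\sqrt Q)$ rich vertices in each
  of $B_1(s)$ and $B_1(t)$.  Lemma~\ref{lem:switch} gives the first
  claim.

  For the second claim, note that asymptotically almost surely $G$ is
  typical, has $\Delta=\Ot(H)$, and contains $2\ell$ vertices of weight
  at least $H/L^3$ as well as $\Omt(n)$ vertices with weight in
  $[L^2,\kappa L^2)$.  By Lemma~\ref{lem:basic}(d), two of the former
  are adjacent.  Call them $s$ and $t$, and let $h=\Omt(H)$ be the
  smaller of their degrees.  Each of the latter vertices has a neighbor
  of weight below $\kappa$, which gives $\Omt(n)$ edges whose endpoints
  have degree $\Ot(1)$.  Only $\Ot(H)$ of these edges touch $s$, $t$, or
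  one of their neighbors.

  Choose $uv$ uniformly among the remaining ones.  Replacing $st$ and
  $uv$ by $su$ and $tv$ preserves all degrees and changes $\dist(s,t)$.
  As in Lemma~\ref{lem:switch}, a correct algorithm must therefore read
  an entry representing $st$ or $uv$ with probability at least $1/3$.
  Since the lists are in random order, its first $h/20$ queries do so
  with probability at most $2/20+\Ot(h/n)\le1/6$.  Hence it makes more
  than $h/20$ queries with probability at least $1/6$.
\end{proof}

\begin{theorem}
  \label{thm:lower-random}
  For every $\eps>0$ there is a $\delta>0$ such that the following holds
  with probability at least $\delta$ over $G$ and a uniformly random
  pair.  Every correct algorithm makes at least
  $n^{(\tau-2)/(\tau-1)-\eps}$ queries in expectation, and at least
  $n^{1/2-\eps}$ if it uses no adjacency tests.
\end{theorem}
\begin{proof}
  By symmetry, we may fix the pair.  Consider the event of
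  Lemma~\ref{lem:growth} for $\eta=\min\{\eps,1\}/10$, and apply
  Corollary~\ref{cor:rich} with $w=n^{\gamma(1/2-3\eta)}$.  For
  $h=Q^{1/2-4\eta}$, we have $wh^{-\gamma}=hn^{\gamma\eta}$.  So each of
  $B_k(s)$ and $B_k(t)$ contains at least $h$ rich vertices, and
  Lemma~\ref{lem:switch} gives $\Omega(Q^{1-8\eta})$ queries.  For
  $h=n^{1/2-4\eta}$, we have $wh^{-\gamma}=n^{\gamma\eta}$.  So each
  ball contains a rich vertex, and Lemma~\ref{lem:switch} gives
  $\Omega(n^{1/2-4\eta})$ queries in the absence of adjacency tests.
\end{proof}

In particular, the exponents in Theorems~\ref{thm:main}
and~\ref{thm:sqrt} cannot be lowered, even if the time bound only has to
hold asymptotically almost surely for a random pair.

\section{Conclusion}

The exponent of exact shortest-path search in our class of graphs
depends on $\tau$ and on the available queries, but not on the geometry.
Three facts account for this.  Until it reaches the hubs, a ball is
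dominated by its heaviest vertex.  Two balls of volume slightly above
$Q$ are at distance at most two.  And an edge between such balls is
either present among their top vertices or can be found, or ruled out,
with $\Ot(Q)$ queries.

We have not optimized the polylogarithmic factors, whose exponents
depend on $\tau$.  Moreover, our lower bounds use that the algorithm is
correct on all graphs and for all orders of the lists.  We leave open
whether they extend to algorithms that only need to succeed on most
graphs drawn from one given model.

\appendix

\section{Proof That the Standard Models Satisfy the Conditions}
\label{sec:examples}

\subparagraph{Chung--Lu Graphs and GIRGs.}
Here $\Pr[W\ge w]=w^{-1-\gamma}$, and $\lambda>0$ is a constant.  For
Chung--Lu graphs we take $p=\min\{1,\lambda ww'/n\}$, and all conditions
are immediate.  In a GIRG, the positions are uniform in the unit cube or
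torus of constant dimension $d$.  With the maximum norm, let
$\xi=\lambda ww'/(n\|x-x'\|^d)$.  Then $p=\min\{1,\xi^{1/T}\}$ at
temperature $T\in(0,1)$, and $p=\mathbf 1_{\xi\ge1}$ for $T=0$.  This is
monotone in the weights and equals $1$ for $ww'\ge n/\lambda$, which
gives (P2) and (P3).  For every $x$ and $z\in(0,1]$, we have
$\Pr_{x'}[\|x-x'\|^d\le z]=\Theta(z)$.  Since $T<1$, summing over dyadic
values of $z$ gives (P1).

\subparagraph{Hyperbolic Random Graphs.}
It is known that HRGs behave like one-dimensional GIRGs~\cite{bkl-girg};
we check our conditions directly.  Let $R=2\log n+O(1)$ and
$\alpha=(\tau-1)/2$.  Each vertex has a uniform angle, which serves as
its position, and a radius in $[0,R]$ with distribution function
$(\cosh(\alpha r)-1)/(\cosh(\alpha R)-1)$.  For two points at hyperbolic
distance $g$, we have $p=1/(1+e^{(g-R)/(2T)})$ if $T\in(0,1)$, and
$p=\mathbf 1_{g\le R}$ if $T=0$.  The weight $w=e^{(R-r)/2}$ satisfies
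(W).  Weights above $e^{R/2}$ do not occur, and we associate them with
radius $0$.

Increasing a weight moves the point along a geodesic towards the origin.
Distance is convex along geodesics, and the origin is within distance
$R$ of every point.  So the new distance is at most $\max\{g,R\}$, which
proves (P2).  If $ww'\ge e^{R/2}=\Theta(n)$, then $g\le r+r'\le R$ and
$p\ge1/2$.  This proves (P3), as well as (P1) in this case.

Otherwise, let $\sigma=r+r'-R\in(0,R]$, so that
$ww'/n=\Theta(e^{-\sigma/2})$.  At angular distance $\varphi\in[0,\pi]$,
the hyperbolic law of cosines reads
\[
  \cosh g=\cos^2(\varphi/2)\cosh(r-r')+\sin^2(\varphi/2)\cosh(R+\sigma).
\]
Hence $g\le R$ if and only if
\[
  \sin^2(\varphi/2)\le
  \frac{\cosh R-\cosh(r-r')}{\cosh(R+\sigma)-\cosh(r-r')}.
\]
The right-hand side decreases in $|r-r'|\le R-\sigma$.  It is at most
$\cosh R/\cosh(R+\sigma)$ and at least
$\sinh(R-\sigma/2)/(2\sinh R\cosh(\sigma/2))$, and both are
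$\Theta(e^{-\sigma})$.  So $g\le R$ has probability
$\Theta(e^{-\sigma/2})$.  This gives (P1) for $T=0$ and its lower bound
for $T>0$.  For the upper bound, we use
$e^g\ge\sin^2(\varphi/2)e^{R+\sigma}/2$ to obtain
$p\le\min\{1,C(e^{-\sigma/2}/\varphi)^{1/T}\}$, whose integral over
$\varphi$ is $O(e^{-\sigma/2})$.

\end{document}
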